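\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,enumitem,epigraph}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\catD}{\mathscr{D}}
\newcommand{\catF}{\mathscr{F}}
\newcommand{\catH}{\mathscr{H}}
\newcommand{\catK}{\mathscr{K}}
\newcommand{\catS}{\mathscr{S}}
\newcommand{\catT}{\mathscr{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
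\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\coh}{\mathrm{coh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{recollection}[theorem]{Recollection}

\begin{document}
\title[Endotrivial complexes for locally profinite groups]{Endotrivial complexes for locally profinite groups over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C10, 20J05, 18G80, 20E18}
\keywords{Permutation modules, endotrivial, Picard group, Borel--Smith function, Artin motive}

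\begin{abstract}
We compute the Picard group of the derived category of permutation modules for every locally profinite group and every commutative ring, on which the group may act nontrivially. An endotrivial complex is determined by its homology and its h-marks, and a single orientation condition decides which pairs occur. This extends the classification of G\'omez and Miller for finite groups over Noetherian rings, and corrects it at the prime $2$. As applications, we classify the invertible Artin motives over any field and show that the Picard group is a Mackey functor.
\end{abstract}

\maketitle

\epigraph{\textit{No man is an island, entire of itself.}}{John Donne}

\section*{Introduction}

Let $G$ be a finite group and $R$ a commutative ring. Bounded complexes of summands of permutation $RG$-modules, taken up to homotopy, form a tensor-triangulated category $\catK(G;R)$. It is the compact part of the \emph{derived category of permutation modules} $\catD(G;R)$. This category also models cohomological Mackey functors, modules over an equivariant Eilenberg--MacLane spectrum and, once $G$ is allowed to be profinite, Artin motives \cite{BG23,Fuh25}. Its invertible objects are called \emph{endotrivial complexes}.

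For a finite group and a field of characteristic $p$, Miller \cite{Mil24,Mil25} classified these complexes by characters and Borel--Smith functions; Bachmann \cite{Bac16} had obtained related results for motives. The classification has since been extended in three directions. Fuhrmann \cite{Fuh25} treated pro-$p$ groups over a field. G\'omez and Miller \cite{GM26} treated finite groups over Noetherian rings. G\'omez and Pol \cite{GP26} gave a descent spectral sequence for discrete groups with a finite-dimensional classifying space for proper actions, and computed the case of $\mathrm{SL}_2(\Z)$.

We give one answer covering all these situations, with no finiteness hypothesis on the group or the ring. Let $G$ be \emph{locally profinite}; this includes all discrete groups, all profinite groups and all $p$-adic Lie groups. We let $G$ act on $R$, and we use permutation modules with compact open isotropy. Write $\catS(G;R)$ for the space of pairs $(\p,P)$, where $\p\in\Spec(R)$ has residue characteristic $p$ and $P\leq G$ is a pro-$p$ subgroup acting trivially on $R/\p$. An endotrivial complex $x$ has two invariants. One is its total homology $\catH(x)$, an equivariant invertible $R$-module. The other is its \emph{h-mark function} $h_x\colon\catS(G;R)\to\Z$, which records the degrees of its modular fixed points. Let $\CF_b(G;R)$ be the group of locally constant, $G$-invariant functions on $\catS(G;R)$ satisfying the Borel--Smith conditions (Definition~\ref{def:BS}).

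\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $G$ be a locally profinite group acting smoothly on a commutative ring $R$. Then $x\mapsto(\catH(x),h_x)$ is an isomorphism from $\Pic(\catD(G;R))$ onto the group of pairs $(L,f)$ such that:
\begin{enumerate}
\item $L$ is an invertible $R$-module with a smooth semilinear action of $G$, taken up to isomorphism, and $f\in\CF_b(G;R)$;
\item for every $(\p,P)\in\catS(G;R)$, the $R_\p$-module $L_\p$ has a generator $e$ with
\[ge=(-1)^{f(\p,1)-f(\p,\langle g\rangle)}\,e\qquad\text{for all }g\in P.\]
\end{enumerate}
\end{introthm}

Suppose now that the action is trivial and that $R$ is \emph{connected}, meaning that $\Spec(R)$ is. Let $\mu'(R)$ be the group of roots of unity in $R$ whose order is invertible in $R$. Call $f$ \emph{coherent} if, for each pro-$2$ element $g$, the parity of $f(\p,1)-f(\p,\langle g\rangle)$ is the same at all primes $\p$ containing $2$.

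\begin{introthm}[Theorem~\ref{thm:trivial}, Corollary~\ref{cor:motives}]\label{thm:B}
Let $G$ be a profinite group acting trivially on a connected commutative ring $R$. There is a canonical isomorphism
\[\Pic(\catK(G;R))\cong\Pic(R)\times\Hom_c(G,\mu'(R))\times\CF_b^{\coh}(G;R),\]
where the last two factors consist of the continuous characters and the coherent Borel--Smith functions. In particular, the Picard group of integral Artin motives over any field $F$ is $\CF_b(\mathrm{Gal}_F;\Z)$.
\end{introthm}

\subsection*{The prime 2}
For $G$ finite and $R$ connected Noetherian, $\CF_b(G;R)$ is the group of `glued' tuples $\CF_b^{gl}(G;R)$ of \cite{GM26}. It is asserted in \cite[Theorem H and \S10]{GM26} that every such tuple is the h-mark function of an endotrivial. This fails for $G=C_2$ and the ring of integers of $\mathbb{Q}(\sqrt{-7})$, as a trace computation shows (Example~\ref{ex:counter}). The components of $\Spec(R/2)$ are not independent, since they must agree on one orientation character. We determine the exact defect.

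\begin{introthm}[Corollary~\ref{cor:index}]
Let $G$ be a finite group acting trivially on a connected Noetherian ring $R$, and suppose $\Spec(R/2)$ has $c\geq1$ connected components. Then the image of $h$ has index $|\Hom(G,\{\pm1\})|^{c-1}$ in $\CF_b(G;R)$.
\end{introthm}

Since the index is finite, the abstract isomorphism type given in \cite[Theorem A]{GM26} is unaffected, as are the results there for $R=\Z$.

\subsection*{Transfers}
Miller \cite{Mil25} constructed induction maps on the Picard groups of $p$-groups over a field. The last open question of \cite{GM26} asks whether they exist in general. They do.

\begin{introthm}[Theorem~\ref{thm:mackey}]
For every commutative ring $R$, the assignment $G\mapsto\Pic(\catK(G;R))$ on finite groups is a global Mackey functor. Its transfers extend induction of real representations.
\end{introthm}

\subsection*{Rigidity and gluing}
We take three results from the literature: the invertibility of representation spheres, tom Dieck's description of dimension functions of $p$-groups, and Miller's classification for $p$-groups over a field. From these we show that every endotrivial is a virtual representation sphere near each point of $\catS(G;R)$ (Section~\ref{sec:local}). A local-to-global principle (Section~\ref{sec:principle}) then shows that homology is fully faithful on endotrivials with the same h-marks (Section~\ref{sec:rigid}). This rigidity lets us glue the local spheres without obstructions (Section~\ref{sec:glue}).

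Several of the ideas have precedents. Fiberwise h-marks and gluing over $\Spec(R)$ come from \cite{GM26}, which uses the techniques of Balmer--Favi \cite{BF07}. Controlling an induced complex through its homology goes back to Rickard's endosplit resolutions \cite{Ric96}, and Miller used it to pass from a Sylow subgroup to a finite group \cite[\S6]{Mil25}. One construction in Section~\ref{sec:glue} is standard in tilting theory \cite{Kel94}. Our proofs do not use the classification in \cite{GM26}.

\subsection*{Conventions}
Throughout, $G$ is a Hausdorff topological group with an open profinite subgroup, so every compact subgroup lies in a compact open one. An action is \emph{smooth} if its stabilizers are open, and $G$ acts smoothly on the commutative ring $R$.
\begin{enumerate}
\item Subgroups are closed, and $\langle g\rangle$ is the closed subgroup generated by $g$. We call $g$ a \emph{pro-$p$ element} if $\langle g\rangle$ is pro-$p$. A pro-$0$ group is trivial.
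\item We write $M_a$ for $M[1/a]$, and $k(\p)$ for the residue field at $\p$.
\item Complexes are graded homologically, and fixed points are taken degreewise. We often omit restriction functors from the notation.
\end{enumerate}

\section{Permutation modules}

We begin by setting up the category in the generality we need.

\begin{recollection}
Let $\Mod(G;R)$ be the category of $R$-modules with a smooth action of $G$ satisfying $g(rm)=g(r)g(m)$, with the tensor product over $R$. A smooth $G$-set $X$ gives a \emph{permutation module} $R(X)=R\otimes_\Z\Z X$ with the diagonal action, and $\Hom(R(G/U),M)=M^U$.

Restriction to an open subgroup $U$ has the exact left adjoint $\Ind_U^GM=\Z G\otimes_{\Z U}M$, on which $r(g\otimes m)=g\otimes g^{-1}(r)m$. This is also a right adjoint when the index is finite. The projection formula $\Ind_U^G\Res^G_UM\cong R(G/U)\otimes M$ and the Mackey formula hold as usual, with ${}^gM=g\otimes M$.
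\end{recollection}

\begin{definition}
Let $\catD(G;R)$ be the localizing subcategory of the homotopy category $\mathrm{K}(\Mod(G;R))$ generated by the modules $R(G/U)$ with $U$ compact open. For trivial actions, this is the category of \cite{BG23} when $G$ is profinite, and the category $\mathbf{DPerm}^{\mathrm{fin}}(G,R)$ of \cite{GP26} when $G$ is discrete.
\end{definition}

\begin{recollection}
The generators are compact, since $\Hom(R(G/U)[i],z)=\HH_i(z^U)$. Call a chain map a \emph{fixed-point equivalence} if it is a quasi-isomorphism on $U$-fixed points for all compact open $U$. Such a map is a quasi-isomorphism by smoothness, and it is an isomorphism if its source and target lie in $\catD(G;R)$. By Brown representability \cite[Theorem 4.1]{Nee96}, the inclusion of $\catD(G;R)$ has a right adjoint $\Gamma$. The counit $\Gamma z\to z$ is a fixed-point equivalence.

The categories $\catD$ are preserved by tensor products, by restriction and induction along open subgroups, and by inverting an element of $R^G$. Indeed, each operation takes generators to coproducts of generators. For $U$ compact open, the map $\Res^G_U\Gamma R\to R$ is therefore an isomorphism. By the projection formula, $\one\coloneqq\Gamma R$ is a tensor unit for $\catD(G;R)$, and restriction is monoidal.

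If $G$ is profinite, then $\one=R$. The compact objects then form the rigid category $\catK(G;R)=\mathrm{K}_b(\perm(G;R)^\natural)$ of bounded complexes of summands of modules $R(X)$ with $X$ finite. It contains all invertible objects, as the unit is compact.
\end{recollection}

The following notion will let us recognize the unit.

\begin{definition}
A complex $z$ is \emph{pure at} a compact open subgroup $U$ if $\HH_i(z^U)=0$ for $i\neq0$ and $\HH_0(z^U)\to\HH_0(z)^U$ is bijective. It is \emph{pure} if it is pure at every such $U$.
\end{definition}

\begin{lemma}\label{lem:pure}
Let $\catF$ be a set of compact open subgroups such that the $R(G/U)$ with $U\in\catF$ generate $\catD(G;R)$. If $z\in\catD(G;R)$ is pure at every $U\in\catF$ and $\HH_0(z)\cong R$ in $\Mod(G;R)$, then $z\cong\one$.
\end{lemma}
\begin{proof}
Fixed points are left exact, so they commute with the truncation $\tau_{\geq0}$. Hence both maps in $z\leftarrow\tau_{\geq0}z\to\HH_0(z)$ are quasi-isomorphisms on $U$-fixed points for $U\in\catF$. They become isomorphisms after applying $\Gamma$.
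\end{proof}

\begin{observation}\label{obs:retract}
Let $W\leq G$ be open of finite index, and write $\tr_W^G(r)=\sum_{gW}g(r)$ for $r\in R^W$. If $\tr_W^G(r)=1$, then $1\mapsto\sum_{gW}g(r)\otimes gW$ splits the augmentation $R(G/W)\to R$. Every complex $z$ is then a retract of $\Ind_W^G\Res^G_Wz$.
\end{observation}

Now let $G$ be profinite, and let $P\leq G$ stabilize a prime $\p$. A \emph{neighborhood} of $(\p,P)$ is a pair $(U,a)$ with $U\geq P$ open and $a\in R^U\setminus\p$. Neighborhoods form a directed system, in which one shrinks $U$ and replaces $a$ by a multiple.

\begin{lemma}\label{lem:spread}
In this situation, let $M\in\Mod(G;R)$.
\begin{enumerate}
\item Every $s\in R\setminus\p$ divides $a$ for some neighborhood $(U,a)$.
\item We have $(M_a)^U=(M^U)_a$ and $\colim_{(U,a)}(M_a)^U=(M_\p)^P$.
\item Objects of $\catK(G;R)$ which are isomorphic in $\catK(P;R_\p)$ are isomorphic in $\catK(U;R_a)$ for some neighborhood $(U,a)$.
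\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $a$ be the product of the finite $P$-orbit of $s$, and let $U$ be its stabilizer.

For (b), suppose $m/a\in M_\p$ is fixed by $P$, where $a\in R^P\setminus\p$. By (a), some $b\in R^P\setminus\p$ kills the finitely many elements $gm-m$ with $g\in P$. Then $bm$ and $ba$ are fixed by an open subgroup containing $P$. This proves that the colimit surjects onto $(M_\p)^P$, and injectivity follows from (a). The first equality is proved in the same way.

For (c), morphisms $x\to y$ in $\catK(U;R_a)$ are given by $\HH_0\big(((x^*\otimes y)_a)^U\big)$. By (b), a pair of inverse morphisms and the two equations between them are defined over some neighborhood.
\end{proof}

\section{Endotrivial complexes and Borel--Smith functions}

We next define the two invariants of an endotrivial complex, that is, of an invertible object of $\catD(G;R)$.

\begin{definition}
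The \emph{inertia group} of a prime $\p$ is $I_\p=\{g\in G\mid g(r)-r\in\p\text{ for all }r\in R\}$. Let $\catS(G;R)$ be the $G$-set of pairs $(\p,P)$ with $P\leq I_\p$ a pro-$p$ subgroup, where $p=\operatorname{char}k(\p)$.

For $G$ profinite, we topologize $\catS(G;R)$ as a subspace of $\Spec(R)\times\Sub(G)$. Here $\Sub(G)=\lim_N\Sub(G/N)$ is the profinite space of subgroups, with $N$ running over the open normal subgroups. Thus the sets $\{(\q,Q)\mid s\notin\q,\ QN=PN\}$ form a basis. In general, we declare the spaces $\catS(U;R)$ with $U$ compact open to be an open cover. For $a\in R^U$, we identify $\catS(U;R_a)$ with the open subset $\{(\p,P)\mid P\leq U,\ a\notin\p\}$.
\end{definition}

\begin{lemma}\label{lem:qc}
If $G$ is profinite, then $\catS(G;R)$ is quasi-compact.
\end{lemma}
\begin{proof}
A pair $(\p,P)$ lies outside $\catS(G;R)$ exactly when $g(r)-r\notin\p$ for some $g\in P$ and $r\in R$, or when some $|PN/N|$ is divisible by a prime number not in $\p$. Both conditions are open. So $\catS(G;R)$ is closed in a quasi-compact space.
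\end{proof}

\begin{construction}
Let $G$ be profinite and $(\p,P)\in\catS(G;R)$. Restriction and base change give a functor $\catK(G;R)\to\catK(P;k(\p))$, where $P$ acts trivially on $k(\p)$. Following it by the Brauer quotient \cite{Bro85,BG25}, we obtain a tensor-triangulated functor
\[\Psi^{\p,P}\colon\catK(G;R)\to\catK(1;k(\p)),\qquad R(X)\mapsto k(\p)(X^P).\]
On morphisms, it reduces a matrix modulo $\p$ and keeps the rows and columns indexed by fixed points. This respects composition because all other $P$-orbits have size divisible by $p$.

For any $G$ and any endotrivial $x$, restrict $x$ to a compact open subgroup containing $P$. Then $\Psi^{\p,P}(x)\cong k(\p)[n]$ for a unique $n$, which is the \emph{h-mark} $h_x(\p,P)$. The function $h_x$ is $G$-invariant, additive in $x$, and compatible with restriction and localization.

The underlying complex of $x$ is an invertible perfect complex of $R$-modules, so it is homotopy equivalent to its homology \cite{Fau03}. The module $\catH(x)\coloneqq\bigoplus_i\HH_i(x)\in\Mod(G;R)$ is invertible over $R$, and near $\p$ it sits in degree $h_x(\p,1)$. The K\"unneth map $\catH(x)\otimes\catH(y)\to\catH(x\otimes y)$ is an isomorphism. We use the notation $\catH$ for the total homology of other complexes as well.
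\end{construction}

\begin{definition}\label{def:BS}
A function $d\colon\Sub(P)\to\Z$ on a pro-$p$ group satisfies the \emph{Borel--Smith conditions} if the following hold for all $Q\trianglelefteq Q'\leq P$.
\begin{enumerate}
\item If $Q'/Q\cong C_p\times C_p$, then $d(Q)-d(Q')=\sum_{Q<X<Q'}(d(X)-d(Q'))$.
\item If $Q'/Q$ is cyclic of odd prime order or of order $4$, then $d(Q)\equiv d(X)\bmod2$, where $X/Q$ is its subgroup of order $p$.
\item If $Q'/Q$ is quaternion of order $8$, then $d(Q)\equiv d(X)\bmod4$, where $X/Q$ is its center.
\end{enumerate}
Let $\CF_b(G;R)$ be the group of locally constant $G$-invariant functions $f\colon\catS(G;R)\to\Z$ such that $f(\p,-)$ satisfies these conditions on $\Sub(P)$ for all $(\p,P)\in\catS(G;R)$. For $g\in P$, we put
\[w_{f,\p}(g)=(-1)^{f(\p,1)-f(\p,\langle g\rangle)}.\]
\end{definition}

\begin{recollection}\label{rec:spheres}
Let $G$ be profinite, and let $V$ be a finite-dimensional real representation of a finite quotient of $G$. Write $S^V\in\catK(G;R)$ for the reduced cellular chain complex of its one-point compactification. This complex is invertible. Indeed, it is obtained by inflation and base change from the complex for a finite group over $\Z$, which is the image of an invertible equivariant spectrum under a monoidal functor; see \cite{Fuh25} or \cite[Theorem D]{GM26}. For a virtual representation, put $S^{V-V'}=S^V\otimes(S^{V'})^*$. Directly from the definitions,
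\[\catH(S^V)\cong R\otimes\det V,\qquad h_{S^V}(\p,P)=\dim V^P.\]
Here $\det V$ is $\Z$ with $g$ acting by its determinant, which equals $(-1)^{\dim V-\dim V^{\langle g\rangle}}$.
\end{recollection}

\begin{theorem}\label{thm:inputs}
Let $P$ be a finite $p$-group and $k$ a field of characteristic $p$.
\begin{enumerate}
\item \textup{(tom Dieck \cite[III.5, Theorem 5.4]{tD87})} The functions $Q\mapsto\dim V^Q$, for $V$ a virtual real representation of $P$, are exactly the conjugation-invariant functions satisfying the Borel--Smith conditions.
\item \textup{(Miller \cite{Mil24}, \cite[Theorem 4.6]{Mil25})} The h-marks give an isomorphism from $\Pic(\catK(P;k))$ onto this group of functions.
\end{enumerate}
In particular, every endotrivial in $\catK(P;k)$ is isomorphic to some $S^V$.
\end{theorem}

Let $f\in\CF_b(G;R)$ and $(\p,P)\in\catS(G;R)$. The locally constant function $f(\p,-)$ on $\Sub(P)$ comes from a finite quotient of $P$, so it is the dimension function of some $V$. Hence $w_{f,\p}=\det V$ is a continuous character of $P$. It is trivial when $p$ is odd.

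\begin{definition}
Let $L\in\Mod(G;R)$ be invertible over $R$, and let $f\in\CF_b(G;R)$. The pair $(L,f)$ is \emph{admissible} if, for every $(\p,P)\in\catS(G;R)$, the module $L_\p$ has a generator $e$ with $ge=w_{f,\p}(g)e$ for all $g\in P$. The isomorphism classes of admissible pairs form a group $\Adm(G;R)$ under tensor product and addition.

An endotrivial $x$ \emph{realizes} $(L,f)$ if $\catH(x)\cong L$ and $h_x=f$. We say $(L,f)$ is \emph{realized over $(U,R_a)$} if its restriction to $\Adm(U;R_a)$ is realized.
\end{definition}

\section{Local structure of endotrivials}\label{sec:local}

In this section we show that both endotrivials and admissible pairs come locally from representation spheres.

\begin{lemma}\label{lem:local}
Let a pro-$p$ group $P$ act smoothly on a local ring $A$, and trivially on its residue field $k$ of characteristic $p$. If $x\in\catK(P;A)$ satisfies $k\otimes_Ax\cong k$, then $x\cong A$.
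\end{lemma}
\begin{proof}
For $Q\leq P$ open, the module $k(P/Q)$ has simple socle, so its endomorphism ring is local. A map of finite free $A$-modules is invertible if and only if its reduction is. Hence $A(P/Q)$ also has a local endomorphism ring. By Krull--Schmidt, every object of $\perm(P;A)^\natural$ is a direct sum of modules $A(P/Q)$.

Decompose the terms of $x$ in this way. An invertible matrix entry in a differential splits off a contractible summand, so we may assume that there is no such entry. The differentials of $k\otimes_Ax$ then lie in the radical of $\perm(P;k)$. A homotopy equivalence between two complexes with radical differentials is an isomorphism of complexes. Thus $x$ has a single term, of rank one and in degree $0$. This term must be $A(P/P)=A$.
\end{proof}

\begin{proposition}\label{prop:localsphere}
Let $G$ be profinite, $x$ endotrivial and $(\p,P)\in\catS(G;R)$. There are a neighborhood $(U,a)$ of $(\p,P)$ and a virtual representation $V$ of a finite quotient of $U$ such that $x_a\cong S^V$ in $\catK(U;R_a)$. If $h_x=0$, we may take $V=0$.
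\end{proposition}
\begin{proof}
Choose an open normal subgroup $N$ of $G$ such that the image of $x$ in $\catK(P;k(\p))$ is inflated from $P/(P\cap N)=PN/N$. Inflation is monoidal, fully faithful and compatible with duals, so this image is invertible over $PN/N$. By Theorem~\ref{thm:inputs}, it is isomorphic to $S^V$ for a virtual representation $V$ of $PN/N$, and $V=0$ will do if $h_x=0$. Lemma~\ref{lem:local}, applied to $x_\p\otimes(S^V)^*$, gives $x_\p\cong S^V$ in $\catK(P;R_\p)$. Now apply Lemma~\ref{lem:spread}(c) to the group $PN$.
\end{proof}

\begin{corollary}\label{cor:adm}
For any $G$, the rule $x\mapsto(\catH(x),h_x)$ defines a homomorphism $\Pic(\catD(G;R))\to\Adm(G;R)$.
\end{corollary}
\begin{proof}
We already know that $h_x$ is $G$-invariant. The remaining conditions can be checked on an open set $\catS(U;R_a)$ around each point. By Proposition~\ref{prop:localsphere}, we may therefore assume $x=S^V$, and Recollection~\ref{rec:spheres} applies.
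\end{proof}

\begin{proposition}\label{prop:localreal}
Let $G$ be profinite, $(L,f)$ admissible and $(\p,P)\in\catS(G;R)$. Then $(L,f)$ is realized over $(U,R_a)$ for some neighborhood $(U,a)$ of $(\p,P)$.
\end{proposition}
\begin{proof}
Since $f$ is locally constant and $\Sub(P)$ is compact, there are an open normal subgroup $N$ of $G$ and an element $s\notin\p$ such that
\[f(\q,Q')=f(\p,Q)\quad\text{whenever }(\q,Q')\in\catS(G;R),\ s\notin\q,\ Q\leq P,\ Q'N=QN.\]
In particular, $f(\p,-)$ comes from $PN/N$. By Theorem~\ref{thm:inputs}(a), it is the dimension function of a virtual representation $V$ of $PN/N$. If $Q'\leq PN$, then $Q=P\cap Q'N$ satisfies $QN=Q'N$. Therefore $f(\q,Q')=\dim V^{Q'}$ at all points of $\catS(PN;R)$ with $s\notin\q$.

By admissibility, $(L\otimes\det V)_\p$ has a $P$-fixed generator. By Lemma~\ref{lem:spread}, it comes from a $U$-fixed element of $(L\otimes\det V)_a$ for a neighborhood $(U,a)$ with $U\leq PN$. Shrinking the neighborhood, we may assume that $s$ divides $a$ and that this element is a generator. Then $S^V$ realizes $(L,f)$ over $(U,R_a)$.
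\end{proof}

\section{A local-to-global principle}\label{sec:principle}

In this section $G$ is profinite. The principle below combines localization on $\Spec(R)$ with reduction to Sylow subgroups. It rests on a classical argument from ramification theory.

\begin{lemma}\label{lem:trace}
Let $\p$ have residue characteristic $p$, and let $W\leq G$ be an open subgroup containing a Sylow pro-$p$ subgroup of $I_\p$. Then $\tr_W^G(R^W)\not\subseteq\p$.
\end{lemma}
\begin{proof}
Let $\phi\colon R\to k(\p)$ be the natural map. We claim that $\phi g$ and $\phi$ agree on $R^W$ if and only if $g\in I_\p W$. One direction is clear, so suppose they agree. Given $r_1,\dots,r_n\in R$, put $F=\sum r_it_i\in R[t_1,\dots,t_n]$. The polynomial $\prod_{F'\in W\cdot F}(T-F')$ has $W$-invariant coefficients, so it has the same image under $\phi g$ and $\phi$. Comparing roots in the domain $k(\p)[t_1,\dots,t_n]$, we find $w\in W$ with $\phi g(r_i)=\phi w(r_i)$ for all $i$. By compactness of $W$, one $w$ works for all of $R$. Then $gw^{-1}\in I_\p$, proving the claim.

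So, among the ring homomorphisms $\phi g\colon R^W\to k(\p)$ indexed by $G/W$, the map $\phi$ occurs exactly $[I_\p:I_\p\cap W]$ times. This number is nonzero in $k(\p)$. By Dedekind's independence of characters, their sum $\phi\circ\tr_W^G$ is nonzero.
\end{proof}

\begin{proposition}\label{prop:principle}
Suppose we are given an ideal $J(U)\subseteq R^U$ for each open $U\leq G$, such that:
\begin{enumerate}
\item $J(U)\subseteq J(W)$ whenever $W\leq U$;
\item $J(W)\cap\tr_W^U(R^W)\subseteq J(U)$ whenever $W\leq U$;
\item every point of $\catS(G;R)$ has a neighborhood $(U,a)$ with $a\in J(U)$.
\end{enumerate}
Then $1\in J(G)$.
\end{proposition}
\begin{proof}
By (c) and Lemma~\ref{lem:qc}, the space $\catS(G;R)$ is covered by finitely many sets $\catS(U_i;R_{a_i})$ with $a_i\in J(U_i)$. Choose an open normal subgroup $N$ contained in every $U_i$. We show that $1\in J(U)$ for all $U\geq N$, by induction on $[U:N]$. The ring $R$ is integral over $R^U$, so every prime of $R^U$ lies under a prime of $R$. It thus suffices to show that $J(U)\not\subseteq\p$ for each $\p\in\Spec(R)$.

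Let $P$ be a Sylow pro-$p$ subgroup of $I_\p\cap U$, where $p=\operatorname{char}k(\p)$, and put $W=PN$. Suppose $W=U$, and choose $i$ with $(\p,P)\in\catS(U_i;R_{a_i})$. Then $U\leq U_i$, so $a_i\in J(U)\setminus\p$ by (a). If instead $W<U$, then $J(W)=R^W$ by induction. By (b), the ideal $J(U)$ contains $\tr_W^U(R^W)$, which is not contained in $\p$ by Lemma~\ref{lem:trace}.
\end{proof}

\section{Rigidity of endotrivials}\label{sec:rigid}

Our first use of the principle shows that, once the h-marks are fixed, homology detects all morphisms.

\begin{theorem}\label{thm:rigid}
Let $x$ and $y$ be endotrivial complexes.
\begin{enumerate}
\item If $h_x=0$, then $x$ is pure.
\item If $G$ is profinite and $h_x=h_y$, then $\Hom(x,y[i])=0$ for $i\neq0$, and
\[\catH\colon\Hom(x,y)\to\Hom_{\Mod(G;R)}(\catH(x),\catH(y))\]
is bijective. In particular, every isomorphism $\catH(x)\cong\catH(y)$ lifts to a unique isomorphism $x\cong y$.
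\end{enumerate}
\end{theorem}
\begin{proof}
For (a), we may assume that $G$ is profinite. Let $J(U)$ be the set of $a\in R^U$ for which $\Res^G_U(x)_a$ is pure. By Lemma~\ref{lem:spread}(b), this says that certain $R^U$-modules vanish on inverting $a$. They are the $\HH_i(x^W)$ for $i\neq0$ and the kernel and cokernel of $\HH_0(x^W)\to\HH_0(x)^W$, for $W\leq U$ open. Hence $J(U)$ is an ideal, and condition (a) of Proposition~\ref{prop:principle} holds. Condition (c) is Proposition~\ref{prop:localsphere}.

For condition (b), let $a=\tr_W^U(r)\in J(W)$. Then $\tr_W^U(r/a)=1$ in $R_a$, so over $U$ the complex $x_a$ is a retract of $\Ind_W^U\Res_W(x_a)$. Purity passes to retracts. It is also preserved by induction, because of the natural isomorphism $(\Ind_W^Uz)^{W'}\cong\bigoplus_{W'gW}z^{W\cap g^{-1}W'g}$. Thus $a\in J(U)$, and the principle gives $1\in J(G)$.

For (b), apply (a) to $z=x^*\otimes y$. We have $\Hom(x,y[i])=\HH_{-i}(z^G)$. Since $x$ and $y$ are split over $R$ with homology in the same degrees, $\HH_0(z)=\Hom_R(\catH(x),\catH(y))$. Under these identifications, the map $\HH_0(z^G)\to\HH_0(z)^G$ is $\catH$.
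\end{proof}

\begin{corollary}\label{cor:inj}
For any $G$, the homomorphism $\Pic(\catD(G;R))\to\Adm(G;R)$ is injective.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:rigid}(a) with Lemma~\ref{lem:pure}.
\end{proof}

\section{Gluing endotrivials}\label{sec:glue}

Fix an admissible pair $(L,f)$. We glue realizations of it first over open subsets of $\Spec(R)$, and then over open subgroups of $G$.

\begin{proposition}\label{prop:zariski}
Let $G$ be profinite, and let $a,b$ generate the unit ideal of $R^G$. If $(L,f)$ is realized over $(G,R_a)$ and over $(G,R_b)$, then it is realized over $(G,R)$.
\end{proposition}
\begin{proof}
Choose realizations $y$ and $y'$, with identifications $\catH(y)=L_a$ and $\catH(y')=L_b$. By Theorem~\ref{thm:rigid}, there is a homotopy equivalence $\sigma\colon y_b\to y'_a$ inducing the identity of $L_{ab}$. In $\mathrm{K}(\Mod(G;R))$, form
\[z=\cone\big(y\oplus y'\to y'_a,\ (u,v)\mapsto\sigma(u)-v\big)[-1],\qquad x=\Gamma z.\]
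The projections $z_a\to y$ and $z_b\to y'$ are homotopy equivalences. By Lemma~\ref{lem:spread}(b), the composites $x_a\to y$ and $x_b\to y'$ are fixed-point equivalences, hence isomorphisms. The long exact homology sequence and the exactness of $0\to L\to L_a\oplus L_b\to L_{ab}\to0$ give $\catH(x)\cong L$.

The same construction, applied to the duals of $y$ and $y'$, gives an object $x'$ with $\catH(x')\cong L^{-1}$. The complex $x\otimes x'$ becomes the unit on inverting $a$ or $b$, so it is pure. The K\"unneth map $L\otimes L^{-1}\to\catH(x\otimes x')$ is an isomorphism, as it is one on inverting $a$ or $b$. By Lemma~\ref{lem:pure}, $x$ is invertible. Finally, $h_x=f$ because $\catS(G;R_a)$ and $\catS(G;R_b)$ cover $\catS(G;R)$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $\catF$ be a set of compact open subgroups of $G$, closed under conjugation and under passage to open subgroups. Assume that the $R(G/U)$ with $U\in\catF$ generate $\catD(G;R)$, and that the $\catS(U;R)$ with $U\in\catF$ cover $\catS(G;R)$. If $(L,f)$ is realized over $(U,R)$ for every $U\in\catF$, then it is realized over $(G,R)$.
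\end{proposition}
\begin{proof}
For $U\in\catF$, choose a realization $y_U$ and an identification $\catH(y_U)=L$. The object $T_U=\Ind_U^Gy_U$ is compact in $\catD(G;R)$, and $\catH(T_U)=\Ind_U^GL$. Let $\catT$ be the full subcategory on the $T_U$. Adjunction and the Mackey formula give
\[\Hom(T_U,T_W[i])\cong\bigoplus_{UgW}\Hom_{U\cap{}^gW}(y_U,{}^gy_W[i]).\]
For $i=0$ the same formula holds for the homology modules, compatibly with $\catH$. As $f$ is $G$-invariant, $y_U$ and ${}^gy_W$ have the same h-marks over $U\cap{}^gW$. By Theorem~\ref{thm:rigid}, these groups vanish for $i\neq0$, and $\catH$ is fully faithful on $\catT$.

\emph{Step 1: construction of $x$.} We claim that there is an $x\in\catD(G;R)$ with $\Hom(T[i],x)=0$ for all $T\in\catT$ and $i\neq0$, together with an isomorphism
\[\theta\colon\Hom(T,x)\xrightarrow{\ \sim\ }\Hom_{\Mod(G;R)}(\catH(T),L)\]
natural in $T\in\catT$. Present the right-hand functor as the cokernel of a map between direct sums of representable functors on $\catT$. Realize this map between coproducts of objects of $\catT$, and let $x_0$ be its cone. Then $\Hom(T[i],x_0)$ is as required for $i\leq0$. For $n\geq1$, let $x_n$ be the cone of the map $\bigoplus T[n]\to x_{n-1}$, where the sum runs over all morphisms $T[n]\to x_{n-1}$ with $T\in\catT$. By the vanishing above, this kills $\Hom(T[n],-)$ and does not change $\Hom(T[i],-)$ for $i<n$. Since the objects $T$ are compact, the homotopy colimit $x$ of the $x_n$ has the claimed properties.

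\emph{Step 2: the restrictions of $x$.} Let $\varepsilon_U\colon\Ind_U^GL\to L$ be the counit. Put $\hat u_U=\theta^{-1}(\varepsilon_U)$, and let $u_U\colon y_U\to\Res^G_Ux$ be its adjoint. For $W\leq U$ open, $\theta$ and adjunction identify $\Hom_W(y_W,x)$ with $\End_W(L)$. A morphism $\varphi\colon y_W\to y_U$ over $W$ induces a morphism $T_W\to T_U$. Naturality of $\theta$ for this morphism says that $u_U\varphi$ corresponds to $\catH(\varphi)$.

By Theorem~\ref{thm:rigid}, $u_U$ therefore induces a bijection on $\Hom_W(y_W[i],-)$ for $i=0$, while both groups vanish for $i\neq0$. Moreover $y_W\cong\Res^U_Wy_U$. So $y_U^*\otimes u_U$ is a fixed-point equivalence, and $u_U$ is an isomorphism.

\emph{Step 3: the homology of $x$.} Choosing $\varphi$ with $\catH(\varphi)=\mathrm{id}$ gives $u_U\varphi=u_W$. Hence the $R$-linear isomorphism $\alpha=\catH(u_U)\colon L\to\catH(x)$ does not depend on $U$. For $g\in G$, consider
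\[c\colon\Ind_{{}^gU}^GL\to\Ind_U^GL,\qquad t\otimes l\mapsto tg\otimes g^{-1}l.\]
It satisfies $\varepsilon_Uc=\varepsilon_{{}^gU}$, and it lifts to a morphism $\tilde c$ in $\catT$. Naturality of $\theta$ gives $\hat u_U\tilde c=\hat u_{{}^gU}$. Evaluating the induced maps on homology at $1\otimes l$, we get $g\alpha(g^{-1}l)=\alpha(l)$. Thus $\catH(x)\cong L$ in $\Mod(G;R)$.

\emph{Step 4: invertibility.} The same construction, applied to $(L^{-1},-f)$ and the duals $y_U^*$, gives an object $x'$. The complex $x\otimes x'$ restricts to the unit over each $U\in\catF$, and its homology is $L\otimes L^{-1}\cong R$. By Lemma~\ref{lem:pure}, $x$ is invertible. Finally, $h_x=f$ by Step 2 and the covering hypothesis.
\end{proof}

\section{The Picard group of $\catD(G;R)$}

We can now complete the classification.

\begin{theorem}\label{thm:main}
Let $G$ be a locally profinite group acting smoothly on a commutative ring $R$. Then $x\mapsto(\catH(x),h_x)$ is an isomorphism $\Pic(\catD(G;R))\cong\Adm(G;R)$.
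\end{theorem}
\begin{proof}
By Corollaries~\ref{cor:adm} and~\ref{cor:inj}, it remains to realize an admissible pair $(L,f)$. By Proposition~\ref{prop:descent}, applied to all compact open subgroups, we may assume that $G$ is profinite. Let $J(U)$ be the set of $a\in R^U$ such that $(L,f)$ is realized over $(U,R_a)$. We verify the hypotheses of Proposition~\ref{prop:principle}.

The set $J(U)$ contains $0$ and is closed under taking multiples. If $a,b\in J(U)$, then Proposition~\ref{prop:zariski}, applied over $R_{a+b}$, shows that $a+b\in J(U)$. So $J(U)$ is an ideal. Condition (a) follows by restriction, and condition (c) is Proposition~\ref{prop:localreal}.

For condition (b), let $a\in J(W)\cap\tr_W^U(R^W)$. Let $\catF$ consist of the open subgroups of $U$ that are $U$-conjugate to a subgroup of $W$. By restriction and conjugation, $(L,f)$ is realized over $(W',R_a)$ for each $W'\in\catF$. By Observation~\ref{obs:retract}, $R_a$ is a retract of $R_a(U/W)$. Tensoring this retraction with the generators shows that the permutation modules with isotropy in $\catF$ generate $\catD(U;R_a)$. Applying $\Psi^{\p,P}$ to it shows that $(U/W)^P\neq\varnothing$ for every $(\p,P)\in\catS(U;R_a)$, so $P$ lies in a member of $\catF$. Proposition~\ref{prop:descent} now gives $a\in J(U)$. We conclude that $1\in J(G)$.
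\end{proof}

\begin{example}
Let $F/E$ be a Galois extension of number fields with finite group $G$, acting on $R=\mathcal{O}_F$. By Galois descent, equivariant invertible modules are $G$-stable fractional ideals modulo $E^\times$. Let $P_\p$ be the wild inertia group at a maximal ideal $\p$. Given $f\in\CF_b(G;R)$, Hilbert's Theorem 90 provides $t\in F^\times$ with $g(t)=w_{f,\p}(g)t$ for all $g\in P_\p$. The orientation condition on an ideal $L$ then reads $v_\p(L)\equiv v_\p(t)\bmod|P_\p|$. Hence $h$ maps onto $\CF_b(G;R)$. Its kernel consists of the classes of $G$-stable ideals whose valuation at each $\p$ is divisible by $|P_\p|$.
\end{example}

\subsection{Trivial actions}
In this subsection, $G$ acts trivially and $R$ is connected. Every equivariant invertible module is then $L_0\otimes R_\chi$ for a unique $L_0\in\Pic(R)$ and a unique character $\chi\colon G\to R^\times$ with open kernel. Recall that $f$ is \emph{coherent} if, for each pro-$2$ element $g$, the sign $w_{f,\p}(g)\in\{\pm1\}$ is independent of $\p\in\Spec(R/2)$. The next lemma makes Theorem~\ref{thm:main} explicit for all locally profinite groups.

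\begin{lemma}\label{lem:signs}
The pair $(L_0\otimes R_\chi,f)$ is admissible if and only if $f$ is coherent and $\chi(g)=w_{f,\p}(g)$ in $R$ for all $(\p,P)\in\catS(G;R)$ and $g\in P$.
\end{lemma}
\begin{proof}
Admissibility says that these equalities hold in $R_\p$, so the condition is sufficient. Conversely, suppose the pair is admissible. Fix a prime number $p$, a prime $\p_0$ containing $p$, and a pro-$p$ element $g$. Put $\eta=w_{f,\p_0}(g)$ and $u=\eta\chi(g)$. Since $\eta=1$ for odd $p$, we have $u^m=1$ for some power $m$ of $p$. Define
\[Z=\{\p\mid p\in\p,\ w_{f,\p}(g)=\eta\}\cup\{\p\mid p\notin\p,\ u=1\text{ in }R_\p\}.\]
We show that $Z$ is open and closed in $\Spec(R)$.

If $p\notin\p$, the identity $(u-1)(1+u+\dots+u^{m-1})=0$ shows that $u=1$ in $R_\p$ if and only if $u-1\in\p$. So $Z$ meets the open set $\Spec(R[1/p])$ in an open and closed subset.

If $p\in\p$, choose an open neighborhood of $\p$ on which $u=\eta\,w_{f,\p}(g)$, and on which $w_{f,\q}(g)=w_{f,\p}(g)$ for all $\q$ containing $p$. If $w_{f,\p}(g)=\eta$, this neighborhood lies in $Z$. Otherwise $p=2$ and $u=-1$ on the neighborhood, which is then disjoint from $Z$.

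As $\p_0\in Z$ and $R$ is connected, $Z=\Spec(R)$. Thus $f$ is coherent, and $u=1$ in every localization, hence in $R$.
\end{proof}

\begin{theorem}\label{thm:trivial}
If $G$ is profinite, there is a canonical isomorphism
\[\Pic(\catK(G;R))\cong\Pic(R)\times\Hom_c(G,\mu'(R))\times\CF_b^{\coh}(G;R),\]
under which $h$ is the projection to the last factor.
\end{theorem}
\begin{proof}
Let $f\in\CF_b(G;R)$ and let $\p$ contain $2$. We claim that there is a unique continuous character $\epsilon_{f,\p}\colon G\to\{\pm1\}$ agreeing with $w_{f,\p}$ on all pro-$2$ elements. Uniqueness is clear. By compactness, $f(\p,P)$ depends only on $PN$ for some open normal $N$. Hence $w_{f,\p}$ induces a character $\bar w$ of a Sylow $2$-subgroup $S$ of $G/N$, taking equal values on elements that are conjugate in $G/N$. Let $\mathrm{Ver}\colon G/N\to S^{\mathrm{ab}}$ be the transfer. For $s\in S$, the element $\mathrm{Ver}(s)$ is a product of conjugates of powers $s^{n_i}$, each lying in $S$, with $\sum n_i=[G/N:S]$ odd. So $\bar w\circ\mathrm{Ver}$ extends $\bar w$, which proves the claim.

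For coherent $f$, let $\epsilon_f$ be the common value of the $\epsilon_{f,\p}$, with $\epsilon_f=1$ if $2\in R^\times$. The map $f\mapsto\epsilon_f$ is a homomorphism. By Lemma~\ref{lem:signs}, $(L_0\otimes R_\chi,f)$ is admissible exactly when $f$ is coherent and $\chi\epsilon_f$ kills all pro-$p$ elements for all $p\notin R^\times$. The latter says that $\chi\epsilon_f$ takes values in $\mu'(R)$. The required isomorphism sends this pair to $(L_0,\chi\epsilon_f,f)$.
\end{proof}

\begin{corollary}\label{cor:motives}
Let $F$ be a field with absolute Galois group $\mathrm{Gal}_F$. The Picard group of the category of geometric Artin motives over $F$ with coefficients in $R$ is the group in Theorem~\ref{thm:trivial} for $G=\mathrm{Gal}_F$. For $R=\Z$ it is $\CF_b(\mathrm{Gal}_F;\Z)$.
\end{corollary}
\begin{proof}
This tensor-triangulated category is equivalent to $\catK(\mathrm{Gal}_F;R)$ \cite{BG23}. For $R=\Z$, the groups $\Pic(R)$ and $\mu'(R)$ are trivial and $\Spec(R/2)$ is a point.
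\end{proof}

\begin{corollary}\label{cor:index}
Suppose $G$ is finite, $R$ is Noetherian and $\Spec(R/2)$ has $c\geq1$ connected components. Then the image of $h$ has index $|\Hom(G,\{\pm1\})|^{c-1}$ in $\CF_b(G;R)$.
\end{corollary}
\begin{proof}
Choose one prime $\p_i$ in each component. Then $f\mapsto(\epsilon_{f,\p_i})_i$ is a homomorphism $\CF_b(G;R)\to\Hom(G,\{\pm1\})^c$, and the coherent functions are the preimage of the diagonal. It remains to see that this map is surjective. Given real characters $\sigma_1,\dots,\sigma_c$ of degree one, set $f(\p,P)=\dim\sigma_i^P-1$ for $\p$ in the $i$th component, and $f(\p,P)=0$ for $2\notin\p$. This function lies in $\CF_b(G;R)$ and maps to $(\sigma_i)_i$.
\end{proof}

\begin{example}\label{ex:counter}
Here is a direct check that the index can exceed $1$. Let $G=\langle g\rangle$ have order $2$, and let $R=\Z[t]/(t^2-t+2)$, a domain with two primes $\p_1,\p_2$ above $2$. As in Lemma~\ref{lem:local}, every object $M$ of $\perm(G;R)^\natural$ localizes at $\p_i$ to a module $R_{\p_i}^m\oplus R_{\p_i}(G)^n$. The trace of $g$ on $M$ is therefore $m=\dim\Psi^{\p_i,G}(M)$. So the Lefschetz number of $g$ on an endotrivial $x$, which is an element of $R$, equals $(-1)^{h_x(\p_i,G)}$ for both $i$.

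It follows that the function with $f(-,1)=0$, $f(\p_1,G)=0$ and $f(\p_2,G)=1$ is not realized, although it is a glued tuple in the sense of \cite{GM26}. The proof of \cite[Theorem H]{GM26} normalizes a local endotrivial to have trivial homology. This requires a twist by the sign representation, which is not a summand of a permutation module over $R_{\p_i}$.
\end{example}

\begin{example}
For noncompact groups, a coherent function need not be realized. The triangle group $G=\langle a,b\mid a^2,b^3,(ab)^7\rangle$ is perfect, and its nontrivial finite subgroups form three conjugacy classes, of orders $2$, $3$ and $7$. By Lemma~\ref{lem:signs}, $\Pic(\catD(G;\Z))$ is the subgroup of index $2$ in $\CF_b(G;\Z)\cong\Z^4$ on which $f(2\Z,1)\equiv f(2\Z,\langle a\rangle)\bmod2$. Hence it does not surject onto the limit of the Picard groups of the finite subgroups. For finite $G$, the analogous map is bijective \cite[Theorem C]{GM26}.
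\end{example}

\subsection{Transfers}
We return to arbitrary actions and rings.

\begin{construction}
Let $H\leq G$ be open of finite index, and let $(L,f)\in\Adm(H;R)$. Regard $L$ as a graded module, placed in the locally constant degree $f(-,1)$. Define
\[N_H^GL=\bigotimes_{gH\in G/H}{}^gL,\qquad(N_H^Gf)(\p,P)=\sum_{PgH}f(g^{-1}\p,\ g^{-1}Pg\cap H).\]
The first formula is tensor induction of graded $R$-modules, so $G$ permutes the factors with Koszul signs.
\end{construction}

\begin{theorem}\label{thm:mackey}
This construction defines homomorphisms
\[N_H^G\colon\Pic(\catD(H;R))\to\Pic(\catD(G;R))\]
which are transitive, commute with conjugation and satisfy the double coset formula. For $G$ profinite, $N_H^G(S^V)\cong S^{\Ind_H^GV}$. In particular, for trivial actions, $G\mapsto\Pic(\catK(G;R))$ is a global Mackey functor on finite groups.
\end{theorem}
\begin{proof}
Both formulas respect the group laws, are transitive, commute with conjugation, and satisfy the double coset formula for restriction to any subgroup. For $L$, these are the formal properties of tensor induction in a symmetric monoidal category. For $f$, they follow by decomposing $G/H$ into orbits. The degree of $N_H^GL$ is $(N_H^Gf)(-,1)$. The function $N_H^Gf$ is $G$-invariant. It is locally constant because the $P$-orbits on $G/H$ are locally constant in $P$, and $P\mapsto g^{-1}Pg\cap H$ is continuous.

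Next, the graded module $\det V$, placed in degree $\dim V$, turns direct sums into tensor products, compatibly with the Koszul symmetry. Also $\dim(\Ind_H^GV)^P=\sum_{PgH}\dim V^{g^{-1}Pg\cap H}$. Hence the construction takes the pair of $S^V$ to the pair of $S^{\Ind V}$.

It remains to check admissibility at a point $(\p,P)$. Put $P_g=P\cap{}^gH$. Over $(P_g,R_\p)$, the module ${}^gL_\p$ and the function $({}^gf)(\p,-)$ are the determinant and the dimension function of a virtual representation $V_g$ of $P_g$. By the double coset formula and the previous paragraph, $(N_H^GL)_\p$ and $(N_H^Gf)(\p,-)$ are, over $P$, the determinant and the dimension function of $\bigoplus_{PgH}\Ind_{P_g}^PV_g$. So the new pair is admissible, and Theorem~\ref{thm:main} transports the construction to Picard groups. For trivial actions, $N_H^G$ depends only on the inclusion $H\leq G$, which gives the last claim.
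\end{proof}

\subsection*{Open questions}
Our arguments leave the following problems untouched.
\begin{enumerate}
\item A ring with an action of a finite group gives the Green functor $H\mapsto R^H$. Is there a version of Theorem~\ref{thm:A} for all commutative cohomological Green functors? The homology at the trivial subgroup can then vanish, so another source of rigidity would be needed.
\item For profinite $G$, can one read off from $(L,f)$ whether the endotrivial is a bounded complex of permutation modules, with no passage to summands? For finite groups this refines a question of \cite{GM26}.
\end{enumerate}

\end{document}
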